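\documentclass[11pt]{amsart}

\usepackage{a4wide}
\usepackage{amssymb}
\usepackage[colorlinks=true, urlcolor=blue, linkcolor=blue, citecolor=black]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\numberwithin{equation}{section}

\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathcal{E}}

\title[A short proof of local regularity]{A short proof of local regularity for nonlocal equations with variable exponents}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short, self-contained proof of the theorems of Chaker and Kim on the fractional $p(\cdot,\cdot)$-Laplacian: weak solutions with finite tail are locally bounded if $p$ is continuous, and locally H\"older continuous if $p$ also satisfies a log-H\"older condition along the diagonal. Both theorems follow from one growth lemma, which is valid for unbounded subsolutions. To prove it we test the equation once and examine the result at one point. No Sobolev, Poincar\'e or isoperimetric inequality, logarithmic estimate, or iteration lemma is used.
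\end{abstract}

\maketitle

\section{Introduction} \label{sec:introduction}

The purpose of this note is to simplify the regularity theory for the equation
\begin{equation} \label{eq:EL}
\mathrm{P.V.} \int_{\R^n} \frac{|u(x)-u(y)|^{p(x,y)-2}(u(x)-u(y))}{|x-y|^{n+sp(x,y)}} \dd y = 0 \quad\text{in } \Omega.
\end{equation}
Throughout, $\Omega \subset \R^n$ is a bounded domain, $n \geq 1$, $s \in (0,1)$, and $p$ is an \emph{exponent}, by which we mean a continuous function on $\R^n \times \R^n$ with
\begin{equation*}
p(x,y) = p(y,x) \quad\text{and}\quad 1 < p_1 \leq p(x,y) \leq p_2 < \infty
\end{equation*}
for fixed numbers $p_1, p_2$. Weak solutions and the space $W^{s,p(\cdot,\cdot)}(\R^n)$ are defined in Section~\ref{sec:preliminaries}.

The local counterpart of \eqref{eq:EL} is the $p(\cdot)$-Laplace equation. There, continuity of the exponent gives local boundedness and log-H\"older continuity gives H\"older continuity \cite{FZ99}. Chaker and Kim \cite{CK21} proved the nonlocal versions of these two facts, using the following form of the log-H\"older condition. We write $p_+(E)$ and $p_-(E)$ for the supremum and infimum of $p$ on a set $E$.

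\begin{definition}
The exponent $p$ satisfies \eqref{eq:P1} in $\Omega$ if, for some $L > 0$,
\begin{equation} \label{eq:P1} \tag{P1}
R^{p_-(B \times B) - p_+(B \times B)} \leq L \quad\text{whenever } B = B_R(x_0) \text{ and } \overline{B} \subset \Omega.
\end{equation}
\end{definition}

The behavior of $u$ far away is controlled by the tail condition
\begin{equation} \label{eq:tail}
\sup_{x \in \Omega} \int_{\R^n} \frac{u_+(y)^{p(x,y)-1}}{1+|y|^{n+sp(x,y)}} \dd y < \infty.
\end{equation}
We prove the following two theorems, which contain the main results of \cite{CK21}.

\begin{theorem} \label{thm:bounded}
Let $u \in W^{s,p(\cdot,\cdot)}(\R^n)$. If $u$ is a weak subsolution to \eqref{eq:EL} and satisfies \eqref{eq:tail}, then $u$ is locally bounded from above in $\Omega$. If $u$ is a weak supersolution and $-u$ satisfies \eqref{eq:tail}, then $u$ is locally bounded from below. In particular, a weak solution for which $|u|$ satisfies \eqref{eq:tail} belongs to $L^\infty_{\mathrm{loc}}(\Omega)$.
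\end{theorem}

\begin{theorem} \label{thm:Holder}
Let $p$ satisfy \eqref{eq:P1} in $\Omega$, and let $u \in W^{s,p(\cdot,\cdot)}(\R^n)$ be a weak solution to \eqref{eq:EL} such that $|u|$ satisfies \eqref{eq:tail}. Then $u \in C^\alpha_{\mathrm{loc}}(\Omega)$ for some $\alpha = \alpha(n,s,p_1,p_2,L) \in (0,1)$.
\end{theorem}

In \cite{CK21}, H\"older continuity is obtained under a further condition (P2), which compares the values of $p$ on $B \times B^c$ and on $B \times B$. We do not need it. That it can be dropped was shown by Ok \cite{Ok21}, who also allows a variable order and measurable kernels.

Both of these papers prove a Caccioppoli inequality, embed the energy space into a fractional Sobolev space with constant exponent, and apply the Sobolev inequality and De Giorgi's iteration. Boundedness and decay of oscillation are proved by separate arguments. The second argument needs a further tool to make a level set small: Cozzi's isoperimetric-type inequality and improved Caccioppoli inequality \cite{Coz17} in \cite{CK21}, and a logarithmic estimate as in \cite{DCKP16} in \cite{Ok21}. For constant $p$ there are other routes; see \cite{APT22,CDI24,CSP26}. The closest in aim is that of Adimurthi, Prasad and Tewary \cite{APT22}, who follow Tilli \cite{Til06} in replacing a discrete iteration by a continuous one. Their proof still uses the Sobolev inequality, the logarithmic estimate, and an iteration for the supremum bound.

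Our proof rests on the test function
\begin{equation*}
\varphi(x) = \bigl( t - |x| - u_+(x)^{-\varepsilon} \bigr)_+, \qquad 0 < t \leq 1.
\end{equation*}
It is bounded, vanishes outside $B_1$, and is a Lipschitz function of $x$ and $u(x)$. So it is admissible even if $u$ is unbounded. Because the localizing term $|x|$ is subtracted, the increments of $u$ and $\varphi$ can have opposite signs only when the increment of $u^{-\varepsilon}$ is at most $|x-y|$. This replaces the algebraic inequalities that come with a multiplicative cutoff. For one well-chosen $t$, averaging then produces a point that behaves like a contact point, and two lower bounds for an integral at this point prove the growth lemma. Theorem~\ref{thm:bounded} is this lemma applied to $u-k$ for large $k$, and Theorem~\ref{thm:Holder} is the same lemma applied at a scale where the H\"older bound would first fail. No cases are distinguished according to the size of $s$ or $sp$.

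Several ideas in the proof are borrowed. The use of a contact point together with the interaction with a set of large measure goes back to Silvestre \cite{Sil06}; see \cite{Lin16,IMS16} for barrier arguments for the fractional $p$-Laplacian. Those arguments need a pointwise bound for the operator applied to a barrier, which ours does not. In the variational setting, the same interaction is the ``good term'' of \cite{CCV11,Coz17}. Step~2 of the proof of the growth lemma uses the fact that a point interacts strongly with the complement of a small set, which underlies the elementary proof of the fractional Sobolev inequality in \cite{SV11} and \cite[Section~6]{DNPV12}. The extremal choice of level in Step~1 is a point-selection device that does the work of De Giorgi's iteration. Controlling the tail by taking $\alpha$ small is standard \cite{Sil06,Coz17,CK21}.

\begin{remark}
No result from these references is used in the proofs. We do not track the constants: we claim no uniformity as $s \to 1$, and we do not reproduce the explicit supremum bound \cite[Theorem~4.1]{CK21} through which Theorem~\ref{thm:bounded} was originally obtained.
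\end{remark}

\subsection*{Outline}

Section~\ref{sec:preliminaries} contains the definitions and a change of variables. The growth lemma is proved in Section~\ref{sec:growth}. Theorems~\ref{thm:bounded} and~\ref{thm:Holder} are deduced from it in Sections~\ref{sec:bounded} and~\ref{sec:Holder}.

\section{Preliminaries} \label{sec:preliminaries}

Here we fix the notion of solution and record how it behaves under scaling. We write $B_r = B_r(0)$. Functions are taken to be finite at every point, and suprema and infima of solutions are essential ones.

\subsection{Weak solutions}

Set
\begin{equation*}
\E_p(u) = \int_{\R^n}\int_{\R^n} \frac{|u(x)-u(y)|^{p(x,y)}}{|x-y|^{n+sp(x,y)}} \dd y \dd x.
\end{equation*}
The space $W^{s,p(\cdot,\cdot)}(\R^n)$ consists of the measurable functions $u$ for which $\E_p(u)$ and $\int_{\R^n} |u(x)|^{p(x,x)} \dd x$ are finite. Scaling will introduce a coefficient into the equation. Thus, for a bounded, measurable, symmetric function $a \geq 0$, we put
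\begin{equation*}
K(x,y) = \frac{a(x,y)}{|x-y|^{n+sp(x,y)}}
\end{equation*}
and consider the inequality
\begin{equation} \label{eq:weak}
\int_{\R^n}\int_{\R^n} |u(x)-u(y)|^{p(x,y)-2}(u(x)-u(y))(\varphi(x)-\varphi(y)) K(x,y) \dd y \dd x \leq 0.
\end{equation}
By Young's inequality, the integral converges absolutely if $\E_p(u)$ and $\E_p(\varphi)$ are finite.

\begin{definition}
(i) We call $u \in W^{s,p(\cdot,\cdot)}(\R^n)$ a \emph{weak subsolution} to \eqref{eq:EL} if \eqref{eq:weak} holds with $a \equiv 1$ for all nonnegative $\varphi \in W^{s,p(\cdot,\cdot)}(\R^n)$ that vanish a.e.\ outside $\Omega$. It is a \emph{weak supersolution} if $-u$ is a weak subsolution, and a \emph{weak solution} if it is both.

(ii) We call $u$ a \emph{$(p,a)$-subsolution} if $\E_p(u) < \infty$ and \eqref{eq:weak} holds for all bounded $\varphi \geq 0$ with $\E_p(\varphi) < \infty$ that vanish outside $B_1$.
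\end{definition}

\subsection{Scaling}

For $k \in \R$ and $R > 0$, let
\begin{equation*}
T_u(k,R) = \sup_{X \in \Omega} \int_{\{|Y-X| \geq R/2\}} \frac{(u(Y)-k)_+^{p(X,Y)-1}}{|X-Y|^{n+sp(X,Y)}} \dd Y.
\end{equation*}
This quantity is nonincreasing in $k$. It is finite under \eqref{eq:tail}, because $1+|Y| \leq C|X-Y|$ on the domain of integration and $(u-k)_+^{p-1} \leq C(1+u_+^{p-1})$, with $C = C(\Omega,R,k,p_2)$.

\begin{lemma} \label{lem:scaling}
Let $u$ be a weak subsolution to \eqref{eq:EL}, and let $B_r(x_0) \subset \Omega$, $k \in \R$ and $H \geq r^s$. Write $X = x_0+rx$, $Y = x_0+ry$ and $b = H/r^s$, and define
\begin{equation*}
v(x) = \frac{u(X)-k}{H}, \qquad \tilde p(x,y) = p(X,Y), \qquad a(x,y) = b^{\,p(X,Y)-p(x_0,x_0)}.
\end{equation*}
Then $v$ is a $(\tilde p,a)$-subsolution. The corresponding kernel $K$ satisfies, for $R \geq 2r$,
\begin{equation} \label{eq:far}
\sup_{x \in B_1} \int_{\R^n \setminus B_{R/r}} v_+(y)^{\tilde p(x,y)-1} K(x,y) \dd y \leq r^s \, T_u(k,R).
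\end{equation}
\end{lemma}

\begin{proof}
Since $p$ is bounded, $a$ is bounded and the change of variables preserves finiteness of the energy. In particular, test functions for $v$ correspond to test functions for $u$. Both claims now follow from the identity
\begin{equation*}
K(x,y) \dd y = r^s \, b^{1-p(x_0,x_0)} \, \frac{H^{p(X,Y)-1}}{|X-Y|^{n+sp(X,Y)}} \dd Y.
\end{equation*}
For \eqref{eq:far} we also use $b \geq 1$ and $|X-Y| \geq R-r \geq R/2$.
\end{proof}

\section{Growth lemma} \label{sec:growth}

This section contains the main step of the proof. We fix four constants, which depend only on $n$, $s$, $p_1$ and $p_2$:
\begin{equation*}
\delta = \frac{s}{3n}\min\{1,p_1-1\}, \qquad \kappa = n+p_2, \qquad \varepsilon = \frac{\delta}{\kappa}, \qquad \ell = 4^{1/\varepsilon}.
\end{equation*}

\begin{lemma} \label{lem:growth}
For every $\Lambda \geq 1$ there is $M = M(n,s,p_1,p_2,\Lambda) \geq 1$ with the following property. Let $u$ be a $(p,a)$-subsolution, write $p_\pm = p_\pm(B_2 \times B_2)$, and assume that
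\begin{gather}
p_+ - p_- \leq \delta, \qquad \Lambda^{-1} \leq a \leq \Lambda \quad\text{on } B_2 \times B_2, \label{eq:H1} \\
\int_{B_2} u_+^{p_-} \dd y \leq \Lambda, \qquad \sup_{x \in B_1} \int_{\R^n \setminus B_2} u_+(y)^{p(x,y)-1} K(x,y) \dd y \leq \Lambda. \label{eq:H2}
\end{gather}
If $|B_2 \cap \{u \leq -M\}| \geq \frac12 |B_2|$, then $u \leq \ell$ a.e.\ in $B_{1/4}$.
\end{lemma}

In the rest of this section, $u$ is a $(p,a)$-subsolution satisfying \eqref{eq:H1} and \eqref{eq:H2}, and $c, C$ are positive constants depending only on $n$, $s$, $p_1$, $p_2$ and $\Lambda$. Put $q = p_- - 1 + 2\delta$ and $N = q/\varepsilon$. From $2\delta \leq 1$, $\varepsilon p_2 \leq \delta$ and $qs/n \geq 3\delta$ we get
\begin{equation} \label{eq:q}
(1+\varepsilon)(p_+-1) \leq q \leq p_- \quad\text{and}\quad N \geq \frac{Ns}{n} \geq 3\kappa.
\end{equation}
With the convention $0^{-\varepsilon} = +\infty$, define for $0 < t \leq 1$
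\begin{equation*}
f = u_+^{-\varepsilon}, \qquad z(x) = |x| + f(x), \qquad E_t = \{z < t\}, \qquad \mu(t) = \int_{E_t} u^q \dd x.
\end{equation*}
On $E_t$ we have $|x| < 1$, $f < 1$, $u > 1$ and $u^q = f^{-N}$. In particular, $\mu(t) \leq \Lambda$.

The next lemma takes the place of the Caccioppoli inequality. It is our only use of the equation.

\begin{lemma} \label{lem:test}
Let $0 < t \leq 1$ and $\varphi = (t-z)_+$, and set
\begin{equation*}
G_\pm(x) = \int_{\R^n} (u(x)-u(y))_\pm^{p(x,y)-1} (\varphi(x)-\varphi(y))_+ \, K(x,y) \dd y.
\end{equation*}
Then $\int_{E_t} G_+ \dd x \leq C\mu(t)$.
\end{lemma}

\begin{proof}
The function $\varphi$ takes values in $[0,1]$ and vanishes outside $E_t \subset B_1$. Since it can be written as $(t-|x|-\max\{u,1\}^{-\varepsilon})_+$, we have
\begin{equation*}
|\varphi(x)-\varphi(y)| \leq |u(x)-u(y)| + \min\{1,|x-y|\}.
\end{equation*}
Hence $\E_p(\varphi) \leq C\E_p(u) + C\int_{\R^n} \min\{1,|y|\} \, |y|^{-n-s} \dd y < \infty$, and $\varphi$ is admissible. The integrand in \eqref{eq:weak} is symmetric in $x$ and $y$, so we may restrict the integral to $\{\varphi(x) > \varphi(y)\}$. This gives $\int_{E_t} G_+ \dd x \leq \int_{E_t} G_- \dd x$. It remains to show that $G_-(x) \leq Cu(x)^q$ for $x \in E_t$.

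A point $y$ contributes to $G_-(x)$ only if $u(y) > u(x) > 1$ and $z(y) > z(x)$. For such $y$,
\begin{equation} \label{eq:bad}
0 < f(x)-f(y) \leq |x-y| \quad\text{and}\quad \varphi(x)-\varphi(y) \leq z(y)-z(x) \leq |x-y|.
\end{equation}
We split these points into three groups.

If $|x-y| \leq f(x)/2$, then $y \in B_2$ and $f(y) \geq f(x)/2$. The mean value theorem gives
\begin{equation*}
u(y)-u(x) = f(y)^{-1/\varepsilon} - f(x)^{-1/\varepsilon} \leq Cf(x)^{-1-1/\varepsilon}|x-y| = Cu(x)^{1+\varepsilon}|x-y|.
\end{equation*}
By \eqref{eq:q} and \eqref{eq:bad}, the integrand of $G_-(x)$ is at most $Cu(x)^q|x-y|^{1-s-n}$. So these points contribute at most $Cu(x)^q$.

If $y \in B_2$ and $|x-y| > f(x)/2$, then $K(x,y) \leq Cf(x)^{-\kappa} \leq Cf(x)^{-N} = Cu(x)^q$. The product of the other two factors is at most $u(y)^{p_-}$. By \eqref{eq:H2}, these points also contribute at most $Cu(x)^q$.

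Finally, the points $y \notin B_2$ contribute at most $\Lambda \leq \Lambda u(x)^q$, again by \eqref{eq:H2}.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:growth}]
Suppose that $u \leq -M$ on at least half of $B_2$ for some $M \geq 1$, and that $u > \ell$ on a subset of $B_{1/4}$ of positive measure. It suffices to show that $M \leq C$. On this subset $z < 1/2$, so $\mu(1/2) > 0$.

\smallskip
\emph{Step 1: choice of a level and a point.}
The quantity $h^{-N}\mu(\frac12+h)$ tends to infinity as $h \to 0$. We may therefore choose $h$ to minimize it over $\{\frac12,\frac14,\frac18,\dots\}$. Put $t = \frac12+h$. Comparing $h$ with $\frac12$ and with $\frac h2$ gives
\begin{equation} \label{eq:level}
\mu(t) \leq \Lambda(2h)^N \quad\text{and}\quad \mu(t) \leq 2^N\mu(t-h/2).
\end{equation}
Apply Lemma~\ref{lem:test} with this $t$. By the second inequality in \eqref{eq:level},
\begin{equation*}
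\int_{E_{t-h/2}} G_+ \dd x \leq C\int_{E_{t-h/2}} u^q \dd x.
\end{equation*}
The right-hand side is finite and positive. Hence there is a point $x \in E_{t-h/2}$, fixed from now on, with
\begin{equation} \label{eq:point}
\varphi(x) > h/2 \quad\text{and}\quad G_+(x) \leq Cu(x)^q.
\end{equation}

\smallskip
\emph{Step 2: interaction with nearby points.}
Let $\lambda = hf(x)$, so that $\lambda \leq \min\{h,f(x)\} < 1$. We claim that $\lambda \geq c$. Consider the set
\begin{equation*}
D = \{y \in B_{\lambda/8}(x) : f(y) < f(x)+\lambda/4\}.
\end{equation*}
For $y \in D$ we have $z(y) < z(x)+h/2 < t$ and $u(y)^q = f(y)^{-N} \geq (2f(x))^{-N}$. The first inequality in \eqref{eq:level} therefore gives
\begin{equation*}
|D| \leq (2f(x))^N\mu(t) \leq \Lambda(4\lambda)^N.
\end{equation*}
Define $\rho$ by $|B_\rho| = 2\Lambda(4\lambda)^N$. If $\rho > \lambda/8$, then $\lambda \geq \lambda^{N-n} \geq c$, as claimed.

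Otherwise, at least half of the ball $B_\rho(x) \subset B_2$ consists of points $y$ with
\begin{equation*}
f(y) \geq f(x)+\lambda/4 = (1+h/4)f(x).
\end{equation*}
These points satisfy $z(y) \geq z(x)+\lambda/8$ and, since $\varepsilon \leq 1$, also $u(y) \leq u(x)/(1+h/4)$. Thus
\begin{equation*}
\varphi(x)-\varphi(y) \geq \frac{\lambda}{8}, \qquad u(x)-u(y) \geq \frac{\lambda}{5}\,u(x), \qquad K(x,y) \geq \Lambda^{-1}\rho^{-n-s},
\end{equation*}
and so $G_+(x) \geq c\lambda^{p_2}\rho^{-s}u(x)^{p_--1}$. By \eqref{eq:q} and the definitions of $q$ and $\varepsilon$,
\begin{equation*}
\rho^{-s} \geq c\lambda^{-Ns/n} \geq c\lambda^{-3\kappa} \quad\text{and}\quad u(x)^{p_--1} = f(x)^{2\kappa}u(x)^q \geq \lambda^{2\kappa}u(x)^q.
\end{equation*}
It follows that $G_+(x) \geq c\lambda^{p_2-\kappa}u(x)^q = c\lambda^{-n}u(x)^q$. Together with \eqref{eq:point}, this proves the claim.

\smallskip
\emph{Step 3: interaction with $\{u \leq -M\}$.}
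By Step~2, $h \geq c$ and $f(x) \geq c$. So \eqref{eq:point} yields $\varphi(x) \geq c$ and $G_+(x) \leq C$. For $y \in B_2 \cap \{u \leq -M\}$ we have $\varphi(y) = 0$, $u(x)-u(y) \geq M$ and $K(x,y) \geq c$. Therefore
\begin{equation*}
cM^{p_1-1} \leq G_+(x) \leq C. \qedhere
\end{equation*}
\end{proof}

\section{Local boundedness} \label{sec:bounded}

Subtracting a positive constant from a subsolution preserves \eqref{eq:H2} and enlarges the set $\{u \leq -M\}$. Local boundedness follows from this observation.

\begin{proof}[Proof of Theorem~\ref{thm:bounded}]
It is enough to treat subsolutions. Given $x_0 \in \Omega$, use the continuity of $p$ to choose $r$ such that $B = B_{2r}(x_0) \subset \Omega$ and $p_\pm = p_\pm(B \times B)$ satisfy $p_+-p_- \leq \delta$. For $k \geq 0$, let $v$ be given by Lemma~\ref{lem:scaling} with $H = r^s$. Then $a \equiv 1$, so \eqref{eq:H1} holds. By \eqref{eq:far} with $R = 2r$, the two quantities in \eqref{eq:H2} for $v$ are at most
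\begin{equation*}
r^{-n-sp_-}\int_B \bigl(1+|u(X)|^{p(X,X)}\bigr) \dd X \quad\text{and}\quad r^s\,T_u(0,2r).
\end{equation*}
Hence $\Lambda$, and with it $M$, can be chosen independently of $k$. If $k$ is large enough, then $v \leq -M$ on at least half of $B_2$. Lemma~\ref{lem:growth} gives $u \leq k+\ell r^s$ a.e.\ in $B_{r/4}(x_0)$.
\end{proof}

\section{H\"older estimate} \label{sec:Holder}

We now apply the growth lemma with a height $H$ comparable to the oscillation of $u$. The coefficient $a$ is then no longer constant, and \eqref{eq:P1} serves only to bound it.

\begin{proof}[Proof of Theorem~\ref{thm:Holder}]
Let $\Lambda = \Lambda(n,s,p_1,p_2,L)$ be the constant found in Step~2 below, let $M$ be given by Lemma~\ref{lem:growth}, and put
\begin{equation*}
m = 2(M+2\ell) \quad\text{and}\quad \alpha = s/m.
\end{equation*}
Fix $\Omega' \Subset \Omega$. Choose $R \in (0,1)$ such that the closed $R$-neighborhood of $\Omega'$ lies in $\Omega$, and such that $p$ oscillates by at most $\delta$ on $B_R(x_0) \times B_R(x_0)$ for each $x_0 \in \Omega'$. By Theorem~\ref{thm:bounded}, $|u| \leq A$ a.e.\ in this neighborhood for some $A > 0$.

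For $x_0 \in \Omega'$, let $\omega(\rho) = \sup_{B_\rho(x_0)} u - \inf_{B_\rho(x_0)} u$. We claim that
\begin{equation} \label{eq:claim}
\omega(\rho) \leq Z\rho^\alpha \quad\text{for all } \rho \in (0,R],
\end{equation}
where $Z \geq 4m$ is a large constant independent of $x_0$. This implies $|u(x)-u(y)| \leq Z|x-y|^\alpha$ for all Lebesgue points $x,y \in \Omega'$ with $|x-y| < R$, and hence the theorem.

\smallskip
\emph{Step 1: choice of a scale.}
Suppose that \eqref{eq:claim} fails. Among the radii at which it fails, pick one that exceeds half of their supremum, and call it $r/4$. With $\omega_0 = \omega(r/4)$, we then have
\begin{equation} \label{eq:scale}
\omega_0 > Z(r/4)^\alpha \quad\text{and}\quad \omega(\rho r) \leq Z(\rho r)^\alpha \leq (4\rho)^\alpha\omega_0 \quad\text{for } 2 \leq \rho \leq R/r.
\end{equation}
Since $\omega_0 \leq 2A$, the first inequality gives $r \leq 4(2A/Z)^{1/\alpha}$. We take $Z$ so large that this forces
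\begin{equation} \label{eq:small}
2r \leq R, \qquad 2Ar^{1-s} \leq 1, \qquad r^s\,T_{\pm u}(-A,R) \leq 1.
\end{equation}

Let $S = \sup_{B_{r/4}(x_0)} u$. The number $S-\omega_0/2$ lies midway between the infimum and the supremum of $u$ on $B_{r/4}(x_0)$. After replacing $u$ by $-u$ if necessary, we may thus assume that $u \leq S-\omega_0/2$ on at least half of $B_{2r}(x_0)$. Put
\begin{equation*}
H = \omega_0/m \quad\text{and}\quad k = S-2\ell H.
\end{equation*}
Then $k \geq S-\omega_0/2 \geq -A$. By \eqref{eq:scale}, \eqref{eq:small} and $\alpha \leq s$, the number $b = H/r^s$ satisfies
\begin{equation} \label{eq:b}
1 \leq \frac{Z}{4m} \leq b \leq \frac{2A}{r^s} \leq \frac1r.
\end{equation}
Let $v$, $\tilde p$ and $a$ be as in Lemma~\ref{lem:scaling}. Since $v(x) = 2\ell+(u(x_0+rx)-S)/H$ and $2\ell-m/2 = -M$,
\begin{equation} \label{eq:v}
\sup_{B_{1/4}} v = 2\ell \quad\text{and}\quad |B_2 \cap \{v \leq -M\}| \geq \tfrac12|B_2|.
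\end{equation}

\smallskip
\emph{Step 2: the hypotheses of the growth lemma.}
Let $2 \leq \rho \leq R/r$. We have $\sup_{B_{\rho r}(x_0)} u - S \leq \omega(\rho r)-\omega_0$. By \eqref{eq:scale} and Bernoulli's inequality $m(\tau-1) \leq \tau^m-1$ with $\tau = (4\rho)^\alpha$,
\begin{equation} \label{eq:vgrowth}
\sup_{B_\rho} v \leq 2\ell+m\bigl((4\rho)^\alpha-1\bigr) \leq 2\ell+(4\rho)^s \leq 3\ell\rho^s.
\end{equation}
Next, let $\theta \leq \delta$ be the oscillation of $p$ on $B_{\rho r}(x_0) \times B_{\rho r}(x_0)$. By \eqref{eq:b} and \eqref{eq:P1},
\begin{equation} \label{eq:agrowth}
\max\{a,1/a\} \leq r^{-\theta} = (\rho r)^{-\theta}\rho^\theta \leq L\rho^\delta \quad\text{on } B_\rho \times B_\rho.
\end{equation}
The case $\rho = 2$ of these two bounds gives \eqref{eq:H1} and the first half of \eqref{eq:H2} for $v$.

For the second half, let $x \in B_1$ and $2 \leq |y| < R/r$, so that $|x-y| \geq |y|/2$. Letting $\rho$ decrease to $|y|$ through rational values in \eqref{eq:vgrowth} and \eqref{eq:agrowth}, we obtain for a.e.\ such $y$
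\begin{equation*}
v_+(y)^{\tilde p(x,y)-1}K(x,y) \leq \frac{(3\ell|y|^s)^{\tilde p(x,y)-1}\,L|y|^\delta}{(|y|/2)^{n+s\tilde p(x,y)}} \leq 2^\kappa(3\ell)^{p_2}L\,|y|^{-n-s+\delta}.
\end{equation*}
The right-hand side is integrable over $\R^n \setminus B_2$ because $\delta < s$. The region $|y| \geq R/r$ contributes at most $r^s\,T_u(-A,R) \leq 1$, by \eqref{eq:far} and \eqref{eq:small}.

Thus $v$ satisfies \eqref{eq:H1} and \eqref{eq:H2} with a constant $\Lambda$ that depends only on $n$, $s$, $p_1$, $p_2$ and $L$. None of the final bounds involves $M$, so the choice of constants is not circular. Lemma~\ref{lem:growth} and the second part of \eqref{eq:v} give $v \leq \ell$ a.e.\ in $B_{1/4}$. This contradicts the first part of \eqref{eq:v} and proves \eqref{eq:claim}.
\end{proof}

\end{document}
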